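\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\spinc}{\operatorname{spin}^c}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\rank}{\operatorname{rank}}

\title{Knot trace invariance of $\nu$ from the surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom and Wan, completing work of Hayden, Mark, and Piccirillo, proved that any
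one trace of a knot determines its knot Floer invariants $\nu$ and
$|\varepsilon|$. We give a short proof, by way of a single formula for $\nu$
that holds for every knot and every framing. The argument needs neither the
mapping cone formula nor a division into cases.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OS-knots,Ras} assigns to a knot $K\subset S^3$ the
concordance invariants $\nu(K)\in\Z$ \cite{OS-rational} and
$\varepsilon(K)\in\{-1,0,1\}$ \cite{Hom}. This note concerns their relation to
the trace $X_n(K)$, the oriented smooth $4$-manifold consisting of $B^4$ and one
$2$-handle attached along $K$ with framing $n$. We give a new proof of the
following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{HW}}]\label{thm:nu}
Let $K,K'\subset S^3$ be knots and let $n\in\Z$. An orientation-preserving
diffeomorphism $X_n(K)\cong X_n(K')$ forces $\nu(K)=\nu(K')$.
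\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HW}}]\label{thm:epsilon}
Under the same hypothesis, $|\varepsilon(K)|=|\varepsilon(K')|$.
\end{theorem}

Hayden, Mark, and Piccirillo \cite[Theorem 1.4]{HMP} proved
Theorem~\ref{thm:nu} apart from the possibility that $n<0$ and
$\{\nu(K),\nu(K')\}=\{0,1\}$, which Hom and Wan then excluded. Both steps
compute the cobordism maps of the trace from the mapping cone formula of
\cite{OS-integer}. The outcome depends on $n$, $\nu$, and $\varepsilon$, and the
possibilities are compared case by case.

We avoid computing these maps at the given framing. For a knot trace $X$, delete
an open ball to obtain a cobordism from $S^3$ to $\partial X$, and set
\[
r(X)=\dim\operatorname{span}\{F_{X,\s}(1)\mid \s\in\operatorname{Spin}^c(X)\},
\]
where $1$ generates $\HFhat(S^3)$ and the span is taken in $\HFhat(\partial X)$.
This number depends only on the oriented diffeomorphism type of $X$. Both
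theorems follow from one formula.

\begin{theorem}\label{thm:formula}
For every knot $K\subset S^3$ and every $n\in\Z$,
\[
\nu(K)=\left\lceil\frac{n+r(X_n(K))-r(-X_n(K))}{2}\right\rceil .
\]
\end{theorem}

The reason is that when $n$ increases by one, exactly one of two things happens:
$r(X_n(K))$ drops by one, or $r(-X_n(K))$ rises by one. This is exactness of the
surgery triangle at $\HFhat(S^3)$. The numerator is therefore independent of
$n$, and for large $n$ it can be read off from the definition of $\nu$.

\begin{remark}
The proof relates to earlier work as follows.
\begin{enumerate}
\item The rank $r$ is the quantity that Hom and Wan use to settle the
exceptional case. Both orientations of the trace are also used in \cite{HMP,HW}.
\item Following the classes $F_{X_n(K),\s}(1)$ through the exact triangle by
means of the blow-up formula is a technique of Baldwin and Sivek
\cite[Lemma 9 and Proposition 10]{BS-fibered}. In \cite[Section 3]{BS-traces}
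they use it to show that a trace with $n\geq0$ determines $\HFhat$ of large
surgeries. For $n\geq 0$, Lemma~\ref{lem:blowup}\eqref{it:sum} and equation
\eqref{eq:drop} are essentially theirs; we prove both for all $n$. What we add
is the framing-independent combination of the two ranks, and the observation
that rounding half of it gives $\nu$.
\item We quote only formal properties of cobordism maps, the exact triangle, and
the large surgery formula, which is itself an input to the mapping cone formula.
No result of \cite{HMP} or \cite{HW} is used. In particular, $\varepsilon$ plays
no part in the proof of Theorem~\ref{thm:nu}, and the lemma on $\varepsilon$
needed in both of those papers comes out as Corollary~\ref{cor:nuhat}.
\end{enumerate}
\end{remark}

All Floer groups have coefficients in $\F=\Z/2\Z$. We write $-K$ for the mirror
of $K$ with its orientation reversed, so that $-X_n(K)\cong X_{-n}(-K)$.

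\section*{Organization}
Section~\ref{sec:triangle} shows that the numerator in
Theorem~\ref{thm:formula} does not depend on the framing.
Section~\ref{sec:large} evaluates it and proves the three theorems.
Section~\ref{sec:nuhat}, which is not needed for these proofs, identifies it
with the invariant $\widehat\nu$.

\section{The exact triangle and cobordism maps}\label{sec:triangle}

We begin with the standard facts that we need. A cobordism $W\colon Y\to Y'$
with a $\spinc$ structure $\s$ induces a map
$F_{W,\s}\colon\HFhat(Y)\to\HFhat(Y')$, which is an invariant of $(W,\s)$
\cite{OS-4}.\footnote{The map also depends on a path joining the basepoints
\cite{Zemke}. For a $2$-handle attachment we take the product path. We apply
diffeomorphism invariance only to simply connected cobordisms, where the choice
of path is immaterial.} Only finitely many of these maps are nonzero, and $F_W$
denotes their sum.

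\begin{itemize}
\item \emph{Composition} \cite[Theorem 3.4]{OS-4}. The map
$F_{W_2,\s_2}\circ F_{W_1,\s_1}$ is the sum of the maps $F_{W_1\cup W_2,\s}$ over
all $\s$ that restrict to $\s_1$ and $\s_2$. If $W_1$ and $W_2$ meet along a
rational homology sphere, there is at most one such $\s$, by Mayer--Vietoris.
\item \emph{Duality} \cite[Theorem 3.5]{OS-4}. Under the identification of
$\HFhat(-Y)$ with $\HFhat(Y)^*$, viewing $W$ as a cobordism $-Y'\to -Y$ replaces
its maps by their transposes.
\item \emph{Blow-up} \cite[Theorem 3.7]{OS-4}. Let $e$ be the exceptional class
of $W\#\CPbar$. Then $F_{W\#\CPbar,\s}$ equals $F_{W,\s|_W}$ if
$\langle c_1(\s),e\rangle=\pm1$, and is zero otherwise.
\end{itemize}

Fix an oriented knot $K$ and put $Y_n=S^3_n(K)$. Regard $X_n=X_n(K)$ as a
cobordism $S^3\to Y_n$, and let $X_n'\colon Y_n\to S^3$ be $-X_n$ turned around.
Let $W_n\colon Y_n\to Y_{n+1}$ be the cobordism given by a $2$-handle along a
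$(-1)$-framed meridian of $K$. For every $n\in\Z$ there is an exact triangle
\begin{equation}\label{eq:triangle}
\cdots\to\HFhat(S^3)\xrightarrow{F_{X_n}}\HFhat(Y_n)
\xrightarrow{F_{W_n}}\HFhat(Y_{n+1})
\xrightarrow{F_{X'_{n+1}}}\HFhat(S^3)\to\cdots;
\end{equation}
see \cite[Theorem 9.16]{OS-properties} and, for this form, \cite[Section 2]{LS}.
(The third handle is attached along a $(-1)$-framed meridian of the second.
Blowing down the second curve turns it into a $0$-framed meridian of the
$(n+1)$-framed knot $K$, so the third cobordism is indeed $X'_{n+1}$.)

Let $\sigma_n$ be the generator of $H_2(X_n)$ given by the orientation of $K$.
For each $k\equiv n\pmod 2$ there is a unique $\spinc$ structure $\s_k$ on $X_n$
with $\langle c_1(\s_k),\sigma_n\rangle=k$, and there are no others. Write
\[
x_{n,k}=F_{X_n,\s_k}(1),\qquad
V_n=\operatorname{span}\{x_{n,k}\}_k\subseteq\HFhat(Y_n),
\]
so that $r(X_n)=\dim V_n$.

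\begin{lemma}\label{lem:blowup}
Let $n\in\Z$.
\begin{enumerate}
\item\label{it:sum} For $k\equiv n\pmod 2$, we have
$F_{W_n}(x_{n,k})=x_{n+1,k-1}+x_{n+1,k+1}$.
\item\label{it:spread} If $n\neq0$ and $x_{n+1,l}\neq0$, then $x_{n,l-1}$ and
$x_{n,l+1}$ are both nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=X_n\cup W_n$, and let $e\in H_2(Z)$ be the class of the handle on the
meridian, oriented so that $\sigma_n\cdot e=1$. Sliding $K$ over that handle
gives $Z\cong X_{n+1}\#\CPbar$, with exceptional class $e$ and
$\sigma_{n+1}=\sigma_n+e$. The extensions $\ft_j$ of $\s_k$ from $X_n$ to $Z$ are
indexed by the odd integers $j=\langle c_1(\ft_j),e\rangle$, and
$\langle c_1(\ft_j),\sigma_{n+1}\rangle=k+j$. By the blow-up formula,
$F_{Z,\ft_j}(1)$ is $x_{n+1,k+j}$ for $j=\pm1$ and zero otherwise.

Summing the composition law over all $\spinc$ structures on $W_n$ gives
$F_{W_n}(x_{n,k})=\sum_jF_{Z,\ft_j}(1)$, which is \eqref{it:sum}. If $n\ne0$,
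then $Y_n$ is a rational homology sphere, so each $F_{Z,\ft_j}$ by itself factors
through $F_{X_n,\s_k}$. Thus $x_{n,k}=0$ implies $x_{n+1,k\pm1}=0$, which is the
contrapositive of \eqref{it:spread}.
\end{proof}

\begin{proposition}\label{prop:constant}
The integer $\rho(K)=n+r(X_n)-r(-X_n)$ is independent of $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:blowup}\eqref{it:sum}, $F_{W_n}$ maps $V_n$ into $V_{n+1}$. It
maps onto $V_{n+1}$, because only finitely many classes at each framing are
nonzero, and so by telescoping
\[
F_{W_n}(x_{n,l+1}+x_{n,l+3}+x_{n,l+5}+\cdots)=x_{n+1,l}.
\]
By \eqref{eq:triangle}, the kernel of $F_{W_n}$ is spanned by
$F_{X_n}(1)=\sum_kx_{n,k}$, which lies in $V_n$. Hence
\begin{equation}\label{eq:drop}
r(X_n)-r(X_{n+1})=\rank F_{X_n}.
\end{equation}
The same equation for the knot $-K$ and the framing $-n-1$ reads
\begin{equation}\label{eq:rise}
r(-X_{n+1})-r(-X_n)=\rank F_{-X_{n+1}}=\rank F_{X'_{n+1}},
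\end{equation}
where the last equality is duality. Since \eqref{eq:triangle} is exact at
$\HFhat(S^3)=\F$, the right-hand sides of \eqref{eq:drop} and \eqref{eq:rise} add
up to $1$. Adding the two equations proves the proposition.
\end{proof}

\section{Large surgeries and trace invariance}\label{sec:large}

We next recall the definition of $\nu$. Let $C=\mathit{CFK}^\infty(K)$ and
$A_s=C\{\max(i,j-s)=0\}$. The natural maps from $A_s$ to $C\{i=0\}$ and to
$C\{j=s\}$, each a quotient followed by an inclusion, induce functionals
\[
v_s\colon H_*(A_s)\to H_*(C\{i=0\})=\F,\qquad
h_s\colon H_*(A_s)\to H_*(C\{j=s\})=\F .
\]
By definition, $\nu=\nu(K)$ is the least $s$ with $v_s\neq0$
\cite[Definition 9.1]{OS-rational}. The map $v_s$ factors through $v_{s+1}$, and
the symmetry of $C$ exchanging $i$ and $j$ identifies $h_s$ with $v_{-s}$. So
\begin{equation}\label{eq:nu}
v_s\neq0\iff s\geq\nu,\qquad\qquad h_s\neq0\iff s\leq-\nu .
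\end{equation}

Let $\phi_{n,k}=F_{X'_n,\s_k}\colon\HFhat(Y_n)\to\F$. By duality, the span of
these functionals has dimension $r(-X_n)$. The large surgery formula
(\cite{OS-knots,Ras}; see \cite[Theorem 2.3]{OS-integer} and the sentence after
its proof) states that for all sufficiently large odd $N$ there is an isomorphism
\begin{equation}\label{eq:large}
\HFhat(Y_N)\cong\bigoplus_{|s|<N/2}H_*(A_s)
\quad\text{under which}\quad
\phi_{N,2s-N}=v_s,\quad \phi_{N,2s+N}=h_s .
\end{equation}
Here $|s|<N/2$, and $v_s$ and $h_s$ are extended by zero to the other summands.

\begin{proposition}\label{prop:large}
Put $\delta(K)=1$ if $v_0=h_0\neq0$, and $\delta(K)=0$ otherwise. For all
sufficiently large odd $N$,
\begin{enumerate}
\item\label{it:plus} $r(X_N)=0$, and
\item\label{it:minus} $r(-X_N)=N+1-2\nu(K)-\delta(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{it:plus} If $x_{N,k}\neq0$, then repeated use of
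Lemma~\ref{lem:blowup}\eqref{it:spread} shows that $x_{1,k-(N-1)}$ and
$x_{1,k+(N-1)}$ are both nonzero. Only finitely many $x_{1,l}$ are nonzero, so
this bounds $N$.

\eqref{it:minus} Take $N>2|\nu|$ so large that \eqref{eq:large} holds from $N$
on. That formula lists the $\phi_{N,k}$ with $|k|<2N$. We first check that the
others vanish. They have $k=\pm(2s+N)$ with $s>N/2$. If such a $\phi_{N,k}$ were
nonzero, then duality and Lemma~\ref{lem:blowup}\eqref{it:spread}, applied to
$-K$ at negative framings, would give $\phi_{M,\pm(2s+M)}\neq0$ for all
$M\geq N$. For odd $M>2s$ this functional is $h_s$ or $v_{-s}$, and both are zero
by \eqref{eq:nu} because $s>|\nu|$.

So $r(-X_N)$ is the dimension of the span of the $v_s$ and $h_s$ with $|s|<N/2$.
By \eqref{eq:nu}, each of the two families has $(N+1)/2-\nu$ nonzero members.
Distinct values of $s$ belong to distinct summands, so the dimension is
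$N+1-2\nu$ minus the number of $s$ with $v_s=h_s\neq0$. The homology of
$C\{i=0\}$ lies in Maslov grading $0$, and that of $C\{j=s\}=U^{-s}C\{j=0\}$ lies
in grading $2s$. Thus $v_s$ is supported in grading $0$ and $h_s$ in grading
$2s$, and $v_s=h_s\neq0$ can hold only for $s=0$.
\end{proof}

The three theorems now follow.

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:nu}]
By Proposition~\ref{prop:constant} we may compute $\rho(K)$ at a large odd
framing, where Proposition~\ref{prop:large} gives
\begin{equation}\label{eq:rho}
\rho(K)=2\nu(K)-1+\delta(K).
\end{equation}
As $\delta(K)\in\{0,1\}$, we get $\nu(K)=\lceil\rho(K)/2\rceil$, which is
Theorem~\ref{thm:formula}. An orientation-preserving diffeomorphism
$X_n(K)\cong X_n(K')$ is also one from $-X_n(K)$ to $-X_n(K')$. It therefore
preserves both ranks in the formula, and $\nu(K)=\nu(K')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epsilon}]
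We recall how $\varepsilon$ is defined from $\nu$ and the Ozsv\'ath--Szab\'o
invariant $\tau$ \cite[Section 3]{Hom}. The integers $\nu(K)-\tau(K)$ and
$\nu(-K)-\tau(-K)$ lie in $\{0,1\}$, and $\varepsilon(K)=0$ precisely when both
vanish. Since $\tau(-K)=-\tau(K)$, this says that $\varepsilon(K)=0$ if and only
if $\nu(K)+\nu(-K)=0$. Now apply Theorem~\ref{thm:nu} to $X_n(K)\cong X_n(K')$ and
to $X_{-n}(-K)\cong X_{-n}(-K')$.
\end{proof}

\section{Relationship with \texorpdfstring{$\varepsilon$ and $\widehat{\nu}$}{epsilon and nu-hat}}
\label{sec:nuhat}

Rounding spared us from determining $\delta(K)$. Its value is given by
\cite[Lemma 4.1]{HMP}, which is adapted from Mark and Tosun \cite[Lemma 4.2]{MT}.
We can now recover that value, and at the same time identify $\rho$ with the
invariant $\widehat\nu$ of Baldwin and Sivek \cite{BS-concordance}, in the form
$\widehat\nu=|\varepsilon|(2\nu-1)$ used in \cite{HW}.

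\begin{corollary}\label{cor:nuhat}
For every knot $K$, we have $\delta(K)=1-|\varepsilon(K)|$ and
$\rho(K)=\widehat\nu(K)$.
\end{corollary}

\begin{proof}
Taking $n=0$ in the definition of $\rho$ shows that $\rho(-K)=-\rho(K)$. Reducing
\eqref{eq:rho} modulo $2$ then gives $\delta(-K)=\delta(K)$, and adding
\eqref{eq:rho} for $K$ and $-K$ gives $\nu(K)+\nu(-K)=1-\delta(K)$. Hence
$\delta(K)=1$ exactly when $\varepsilon(K)=0$. The second claim follows from
\eqref{eq:rho}, since $\varepsilon(K)=0$ implies $\nu(K)=\tau(K)=0$
\cite[Section 3]{Hom}.
\end{proof}

\end{document}
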